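\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Que}{Question}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ts}{\tilde{s}}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coeff}{coeff}

\begin{document}

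\title[Rigid Laurent Polynomials in Five Variables]{Infinitely Many Mutation Classes of Rigid Laurent Polynomials in Five Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigid maximally mutable Laurent polynomials form 10 mutation classes in two variables, and 98 in three variables if the Newton polytope is required to be reflexive. Mirror symmetry predicts a finite number in every dimension. We prove that the number is infinite in every dimension $n\geq 5$. Our examples are given by an explicit recurrence. They all have the same classical period, and each is determined by its Newton polytope and four mutations with binomial factors. It follows that the conjectured bijection with deformation classes of terminal Fano pairs does not exist in any dimension $n\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry suggests that Fano varieties can be classified by classifying Laurent polynomials~\cite{CCGGK}. A Fano variety should correspond to a Laurent polynomial $f$ whose \emph{classical period}
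\[
\pi_f(\tau)=\sum_{d\geq0}\coeff_1(f^d)\,\tau^d
\]
is the regularised quantum period of the variety, and $f$ should be unique up to mutation. Coates--Kasprzyk--Pitton--Tveiten~\cite{CKPT} proposed a precise class of candidates for $f$, the \emph{rigid maximally mutable Laurent polynomials} (rigid MMLPs). They showed that there are $10$ mutation classes of these in two variables, and $98$ in three variables with reflexive Newton polytope~\cite[Theorems~3.12 and~4.1]{CKPT}. They also conjectured that the mutation classes in $n$ variables are in bijection with the qG-deformation classes of pairs $(X,D)$, where $X$ belongs to a certain class of terminal Fano $n$-folds and $D\in|{-K_X}|$ is general~\cite[Conjecture~5.1]{CKPT}. Terminal Fano $n$-folds are bounded~\cite{Birkar}, so the conjecture requires a positive answer to the following question.

\begin{Que}\label{qu:finite}
Are there only finitely many mutation classes of rigid MMLPs in $n$ variables?
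\end{Que}

We show that the answer is no for every $n\geq5$.

\subsection{Mutation and rigidity}
Let $N$ be a lattice with dual $M$, and let $K\supseteq\CC$ be a field. A primitive \emph{weight} $w\in M$ and a non-zero \emph{factor} $a\in K[w^\perp\cap N]$ give the automorphism
\[
\mu_{w,a}\colon\bx^v\mapsto\bx^va^{w(v)}
\]
of $K(N)$. A Laurent polynomial is \emph{mutable} with respect to $(w,a)$ if its image is again a Laurent polynomial~\cite{ACGK}. \emph{Mutation equivalence} is generated by these operations and by lattice isomorphisms. We allow arbitrary factors, which can only enlarge the equivalence classes. A \emph{trivial} transformation is a composition of a lattice isomorphism and a rescaling of the variables. Conjugating a mutation by a trivial transformation gives a mutation, so trivial transformations can always be moved to the end of a sequence.

A Laurent polynomial is \emph{normalised} if its coefficients at the vertices of its Newton polytope equal $1$. A lattice polytope is \emph{Fano} if it has primitive vertices and the origin in its interior. The conventions of~\cite{CKPT} ask that $f$ be normalised, with non-negative integer coefficients, zero constant term, Fano Newton polytope, and exponents that generate the lattice. We call such an $f$ \emph{admissible}.

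Rigid MMLPs are defined in~\cite[\S2]{CKPT} by means of mutation graphs. We use that definition only through the following criterion, from~\cite[end of \S4]{CKPT} and~\cite[\S2.1]{CHK}.
\begin{quote}
An admissible $f$ is a rigid MMLP if no other normalised Laurent polynomial with zero constant term and the same Newton polytope admits all the mutations of~$f$.
\end{quote}
In~\cite{CHK} the coefficients of the factors are also allowed to vary. This makes no difference here, because the factors that determine our examples are supported on primitive line segments, and such a segment carries only one normalised polynomial.

\subsection{Infinitely many classes}

\begin{Thm}\label{thm:main}
Let $n\geq5$. There are admissible Laurent polynomials $f_1,f_2,\ldots$ in $n$ variables, and four pairs $(w_i,1+\bx^{v_i})$ with $v_i$ primitive, such that:
\begin{enumerate}
\item\label{it:rigid} $f_k$ is the unique normalised complex Laurent polynomial with zero constant term and Newton polytope $\Newt(f_k)$ that is mutable with respect to the four pairs, and hence $f_k$ is a rigid MMLP;
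\item\label{it:period} all the $f_k$ have the same classical period;
\item\label{it:classes} each mutation class contains $f_k$ for only finitely many $k$.
\end{enumerate}
\end{Thm}

\begin{Cor}
Conjecture~5.1 of~\cite{CKPT} is false in every dimension $n\geq5$.
\end{Cor}

\begin{proof}
Terminal Fano $n$-folds form a bounded family~\cite[Theorem~1.1]{Birkar}, and therefore so do the pairs $(X,D)$ with $D\in|{-K_X}|$. Stratifying the base of this family shows that there are finitely many qG-deformation classes of pairs.
\end{proof}

\subsection{Earlier work}
Finiteness in two variables rests on the classification of polygons by Kasprzyk--Nill--Prince~\cite{KNP}. Lutz~\cite{Lutz} and Corti~\cite{Corti} explain it geometrically: the Laurent polynomials in question are restrictions of one function to the torus charts of a log Calabi--Yau surface, and any two charts are joined by mutations. Zhou~\cite{Zhou} showed that in higher dimension one variety can carry two inequivalent cluster structures. Her example comes from the Markov quiver, and the involution $\sigma$ of \S\ref{sec:dim4} is modelled on it.

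We compose $\sigma$ with ordinary mutations to obtain an automorphism $\phi$ of infinite order, and take $f_k=\phi^k(f_0)$. There are then two difficulties. The polynomial $f_0$ must be small enough to be rigid, and all of its mutations must be controlled, including those that are not cluster mutations. We deal with the second by deforming the coefficients of $f_k$ and passing to a limit in four variables, where only cluster mutations survive. Along the way we use Corti's classification of valuations~\cite{Corti}, the upper bounds of Berenstein--Fomin--Zelevinsky~\cite{BFZ}, and the geometric description of seed mutation by Gross--Hacking--Keel~\cite{GHK}. The idea of obstructing a sequence of mutations by restricting to a subquiver is taken from Muller~\cite{Muller}.

\section{Crepant Valuations and Specialisation}\label{sec:general}

In this section we define the invariant that will separate our examples, and prove two lemmas that allow us to reduce the number of variables.

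\subsection{Valuations}
For $u\in M_\RR$ and $0\neq g\in K[N]$, let $p_u(g)$ be the maximum of $-u$ on $\Newt(g)$. We call this the \emph{pole order} of $g$ along $u$. The \emph{initial form} $g_u$ is the sum of the terms at which the maximum is attained. If $u'=u+p_u(a)w$ then
\begin{equation}\label{eq:transport}
p_{u'}(\mu_{w,a}g)=p_u(g),\qquad (\mu_{w,a}g)_{u'}=\mu_{w,a_u}(g_u).
\end{equation}
Indeed this holds for monomials, and no cancellation occurs because $\mu_{w,a_u}$ is injective. The map $u\mapsto u'$ is a bijection of $M$ and of $M_\RR$.

Let $\Omega$ be the invariant volume form on the torus $\operatorname{Spec}K[N]$. It is preserved by mutations. A divisorial valuation $E$ of $K(N)$ is \emph{crepant} if $\ord_E\Omega=0$. The prime divisors of the torus are crepant, and we call all other crepant valuations \emph{exterior}.

\begin{Prop}[{\cite[\S2.1]{Corti}}]\label{prop:corti}
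The exterior crepant valuations are the valuations $E(w,a)$, where $w\in M$ is non-zero, $a\in K[w^\perp\cap N]$ is irreducible and taken up to units, and
\[
\ord_{E(w,a)}\Big(\sum_ig_i\Big)=\min_i\,(i+\mult_ag_i),\qquad\text{with $g_i$ homogeneous of $w$-degree $i$.}
\]
\end{Prop}

\noindent The vector $w$ need not be primitive. Corti works over $\CC$; the proof applies over any algebraically closed field of characteristic zero, and the general case follows by taking Galois orbits.

If $g$ is regular along $E(w,a)$ then $\mult_ag_w\geq p_w(g)$. For primitive $w$, the polynomial $g$ is regular along $E(jw,a)$ if and only if it is mutable with respect to $(w,a^j)$. Write $\cE(g)$ for the set of exterior crepant valuations along which $g$ is regular, and similarly $\cE(G)$ for a set $G$ of Laurent polynomials. Put $d(g)=|\cE(g)|$. This is finite if the origin is interior to $\Newt(g)$.

The number $d(g)$ is a mutation invariant. To see this, let $a=\prod a_i^{j_i}$ be the factorisation of $a$. The map $\mu_{w,a}$ is an automorphism of $K[N][a^{-1}]$, so it changes the set of prime divisors of the torus only by replacing each $\{a_i=0\}$ with $E(j_iw,a_i)$.

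\subsection{Seeds}

\begin{Defn}
A \emph{seed} $\cS$ is a list of pairs $(w_i,a_i)$, with $a_i=1+c_i\bx^{v_i}$ and $c_i\in K^\times$, such that the $w_i\in M$ are primitive and linearly independent, the $v_i\in N$ are primitive and linearly independent, and the matrix $b_{ij}=w_i(v_j)$ is skew-symmetrisable. We write $\cE(\cS)$ for the set of valuations $E(w_i,a_i)$, and $\cD(\cS)$ for the union of $\cE(\cS)$ with the set of prime divisors of the torus.
\end{Defn}

The next lemma is standard; cf.~\cite[\S3]{GHK}. We write $b_+=\max(b,0)$.

\begin{Lemma}\label{lem:seed}
The mutation $\mu_{w_k,a_k}$ carries $\cD(\cS)$ onto $\cD(\cS')$, where $\cS'$ is a seed with
\[
w_k'=-w_k,\qquad v_k'=-v_k,\qquad w_i'=w_i+(-b_{ik})_+w_k,\qquad v_i'=v_i+(b_{ki})_+v_k\qquad(i\neq k).
\]
If $G\subset K[N]$ satisfies $\cE(G)=\cE(\cS)$, then every sequence of mutations under which $G$ remains Laurent is, up to trivial transformations, a sequence of such seed mutations.
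\end{Lemma}

\begin{proof}
Each new vector is the image of the old one under a lattice automorphism, so it is primitive. The new matrix is the usual matrix mutation of $(b_{ij})$, so it is skew-symmetrisable. The valuation $E(w_k,a_k)$ becomes a divisor of the torus, and $\{a_k=0\}$ becomes $E(-w_k,a_k)$. Now let $i\neq k$. Since $a_k$ has order $\min(b_{ik},0)$ along $E(w_i,a_i)$, the image of this valuation restricts to $w_i'$ on monomials. Also $\mu_{w_k,a_k}^{-1}(\bx^{v_i'})$ is the product of $\bx^{v_i}$ and a function with constant non-zero residue along $E(w_i,a_i)$. So some binomial $a_i'=1+c_i'\bx^{v_i'}$ has positive order along the image, and by Proposition~\ref{prop:corti} the image is $E(w_i',a_i')$.

If $\cE(G)=\cE(\cS)$ then the only non-trivial mutations of $G$ are given by the pairs $(w_k,a_k)$, up to units. After such a mutation $\cE(G)$ becomes $\cE(\cS')$, and we conclude by induction.
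\end{proof}

\begin{Defn}
A non-zero $u\in M$ is \emph{persistent} for $\cS$ if, after every sequence of seed mutations (including the empty one), its image under the maps $u\mapsto u'$ lies in the cone spanned by the weights of the resulting seed. For $W\in K[N]$ with the origin in $\Newt(W)$, set
\[
\kappa(W,\cS)=\min\{p_u(W)\mid\text{$u$ is persistent for $\cS$}\}\in\ZZ_{\geq0}\cup\{\infty\}.
\]
\end{Defn}

This number depends only on $\Newt(W)$ and the vectors $w_i$, $v_i$. By~\eqref{eq:transport} it does not change when $W$ and $\cS$ are mutated together.

\subsection{Two specialisation lemmas}
The first lemma lifts mutations to a family.

\begin{Lemma}\label{lem:lift}
Let $R$ be the local ring of a complex affine space at a closed point, and $K$ its field of fractions. Let $F\in R[N]$ have reduction $f\in\CC[N]$. Suppose that $\Newt(F)=\Newt(f)$, that this polytope has the origin in its interior, and that $d(F)$, computed over $K$, equals $d(f)$. Then every $f'$ mutation-equivalent to $f$ is the reduction of some $F'$ that is mutation-equivalent to $F$ over $K$ and satisfies $\Newt(F')=\Newt(f')$.
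\end{Lemma}

\begin{proof}
For primitive $w$ let $a(F,w)$ be the largest factor with respect to which $F$ is mutable. Then $d(F)$ is the total number of irreducible factors of all the $a(F,w)$, counted with multiplicity. Scale each irreducible factor so that it is a primitive polynomial in $R[N]$. By Gauss's lemma it divides $F_w$ in $R[N]$. The vertex coefficients of $F_w$ are units, hence so are those of the factor, and the reduction of the factor is not a monomial. The product of these reductions divides $a(f,w)$. Since $d(F)=d(f)$, each reduction is irreducible and their product is $a(f,w)$.

Thus every mutation of $f$ lifts to a mutation $F'\in R[N]$ of $F$. By~\eqref{eq:transport} the vertex coefficients of $F'$ are units and the origin is interior to $\Newt(F')$. As $d$ is a mutation invariant, the hypotheses hold again for $F'$, and we conclude by induction.
\end{proof}

The second lemma removes a variable.

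\begin{Lemma}\label{lem:reduce}
Let $\cO=K[\varepsilon]_{(\varepsilon)}$, let $t=\bx^e$ with $e\in N$ primitive, and let
\[
F=t+t^{-1}+\varepsilon G,\qquad G\in\cO[N].
\]
Suppose that $W=G|_{\varepsilon=0,\,t=1}\in K[N/\ZZ e]$ has the origin in the interior of its Newton polytope. If $F'$ is mutation-equivalent to $F$ over $K(\varepsilon)$, then $W$ is mutation-equivalent over $K$ to a Laurent polynomial supported on the projection of $\Newt(F')$ along a primitive lattice point of $\Newt(F')$.
\end{Lemma}

\begin{proof}
We show that, up to a trivial transformation, a mutation of $F$ has the form $t+t^{-1}+\varepsilon G'$ with $G'\in\cO[N]$, and that $W'=G'|_{\varepsilon=0,\,t=1}$ is a mutation of $W$. The lemma follows by induction, since $\pm e$ and the support of $G'$ lie in $\Newt(F')$. Let the mutation be $\mu_{w,a}$, and scale $a$ to be a primitive polynomial in $\cO[N]$. By Gauss's lemma all the divisions involved take place in $\cO[N]$.

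Suppose that $w(e)=0$. Then $G'=\mu_{w,a}(G)$. Since $W$ has terms of negative $w$-degree, $\bar a=a|_{\varepsilon=0,\,t=1}$ is non-zero, and $W'=\mu_{w,\bar a}(W)$.

Suppose that $w(e)\neq0$. Then $a$ divides $t$ or $t^{-1}$ modulo $\varepsilon$, so we may assume that $a=1+\varepsilon b$. Hence $F'\equiv F+\varepsilon\,w(e)\,b\,(t-t^{-1})$ modulo $\varepsilon^2$, and $W'=W$.
\end{proof}

\section{A Seed in Dimension 4}\label{sec:dim4}

Consider Laurent polynomials in $x,y,s,r$, and put $z=r^2$. Call a monomial \emph{even} or \emph{odd} according to the parity of its total degree in $y$ and $r$. From now on $N\subset\ZZ^4$ is the lattice of even monomials. Let $w_1,\ldots,w_4\in M$ be the exponents of $x,y,s,r$ respectively, and set
\[
a_1=1+\frac{y^2}{s},\qquad a_2=1+\frac{s}{x^2},\qquad a_3=1+\frac{zx^4}{y^4},\qquad a_4=1+\frac1s .
\]
The exponent $v_3$ is primitive in $N$, because $rx^2/y^2$ is odd. The matrix
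\[
(b_{ij})=\begin{pmatrix}0&-2&4&0\\2&0&-4&0\\-1&1&0&-1\\0&0&2&0\end{pmatrix}
\]
becomes skew-symmetric when its rows are multiplied by $1,1,4,2$. So we have a seed $\cS$. Write $E_i=E(w_i,a_i)$.

It is convenient to compute with odd polynomials too. The order of an odd $g$ along a valuation of $K(N)$ is half the order of $g^2$. Multiplicities of factors can be computed in $K[\ZZ^4]$, which is \'etale over $K[N]$. Set
\[
x'=\frac{y^2+s}{x},\qquad y'=\frac{x^2+s}{y},\qquad s'=\frac{y^4+zx^4}{s},\qquad r'=\frac{1+s}{r}.
\]
The polynomials mutable with respect to $(w_1,a_1)$ form the ring $\cU_1=\CC[x,x',y^{\pm1},s^{\pm1},r^{\pm1}]$. Define $\cU_2,\cU_3,\cU_4$ in the same way. Let $\cU$ be the intersection of these four regular rings, and let $\cU^+$ be its even part.

\subsection{Two involutions}
Put
\[
I=\frac{x^2+y^2+s}{xy},\qquad X_0=x,\qquad X_1=y,\qquad X_{j-1}+X_{j+1}=IX_j\quad(j\in\ZZ).
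\]
The quadratic form $q(x,y)=Ixy-x^2-y^2$ is invariant under the shift $X_j\mapsto X_{j+1}$. Hence $q(X_j,X_{j+1})=s$, or equivalently
\begin{equation}\label{eq:kronecker}
X_{j-1}X_{j+1}=X_j^2+s.
\end{equation}
Each $X_j$ lies in $\CC[x^{\pm1},y^{\pm1},s]$ and equals $y^j/x^{j-1}$ at $s=0$. Let $\Lambda$ be the shift $X_j\mapsto X_{j+4}$. Then $\Lambda+\Lambda^{-1}$ acts as multiplication by $T=I^4-4I^2+2$. Define
\[
Y_j=\frac{X_{j+4}+zX_j}{s},\qquad \ts=\frac{1+zT+z^2}{s}.
\]
The operator $\Lambda+z$ has adjoint $\Lambda^{-1}+z$ with respect to $q$, and the product of the two is $1+zT+z^2$. This gives the first two of the identities
\begin{equation}\label{eq:Y}
q(Y_j,Y_{j+1})=\ts,\qquad X_j=\frac{Y_{j-4}+zY_j}{\ts},\qquad xY_1-yY_0=I^3-2I.
\end{equation}
The third holds because $(xX_{j+1}-yX_j)/s$ satisfies the same recurrence as $X_j$, with values $0$ and $1$ at $j=0$ and $j=1$. We therefore have two involutions of the field $\CC(x,y,s,r)=\CC(x,y,I,r)$, both fixing $I$ and preserving parity:
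\[
\sigma\colon\ X_j\mapsto Y_{-j},\quad s\mapsto\ts,\quad r\mapsto r;\qquad\qquad
\rho\colon\ X_j\mapsto X_{-j},\quad s\mapsto s,\quad r\mapsto r'.
\]
Set $\phi=\sigma\rho$. Then
\begin{equation}\label{eq:phi}
\phi(X_j)=Y_j,\qquad \phi^{-1}(X_j)=\frac{X_{j-4}+r'^2X_j}{s},\qquad \phi(r)=\frac{1+\ts}{r},\qquad\phi^{-1}(r)=r'.
\end{equation}

\begin{Lemma}\label{lem:auto}
The involutions $\sigma$ and $\rho$ preserve $\cU$, and preserve $\Omega$ up to sign.
\end{Lemma}

\begin{proof}
Up to a constant, $\Omega=dx\wedge dy\wedge dI\wedge dr/(q(x,y)\,r)$. For fixed $I$ and $r$, the map $\sigma$ is a linear similitude of $q$ multiplied by the function $1/q$, which is homogeneous of degree $-2$. So $\sigma$ preserves $\Omega$ up to sign. The same is true of $\rho$, which is a composition of two mutations and a trivial transformation.

We claim that $\sigma$ sends $x,y,s,r,x',y',s',r'$ into $\cU$. We have $I=(x+x')/y=(y+y')/x$, so $I$ and all the $X_j$ lie in $\cU$. At $s=0$ the numerators of $Y_j$ and $\ts$ are divisible by $y^4+zx^4$, so $Y_j,\ts\in\cU$. Since $x'=X_2$ and $y'=X_{-1}$, only $r'$ and $s'$ remain. The function
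\[
\sigma(r')=\frac{1+\ts}{r}=\frac{r'+r(T+z)}{s}
\]
lies in each $\cU_i$. Finally, $x^3X_4-y^4$ is divisible by $s=q(x,y)$ in $\CC[x,y,I]$. So $s'$ is a polynomial in $x,y,I,Y_0$, and $\sigma(s')\in\cU$. This proves the claim.

Next, at most one of $Y_0,Y_{-1},\ts,r$ vanishes on any prime divisor of $\operatorname{Spec}\cU_i$. The function $r$ vanishes only where $s=-1$, and there $Y_j=-X_{j+4}\neq0$ and $\ts=-1$. If two of $Y_0,Y_{-1},\ts$ vanish, then by~\eqref{eq:Y} so do $\ts$, all the $Y_j$, and $I^3-2I$. Then $1+zT+z^2=0$, so $I$ is constant and $r$ is a non-zero constant $c$ on the divisor. But $\{r=c\}$ is irreducible and $I$ is not constant on it.

Now let $g\in\cU$. Then $\sigma(g)$ lies in all four rings $\sigma(\cU_j)$. Along any prime divisor of $\operatorname{Spec}\cU_i$, one of these four rings consists of regular functions. By normality $\sigma(g)\in\cU_i$, and so $\sigma(g)\in\cU$.

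The same argument applies to $\rho$. No two of $x,y',s,r'$ vanish on a common divisor, and $\rho(s')=(y'^4+r'^2x^4)/s$ lies in $\cU$ because its numerator at $s=0$ is divisible by $y^4+zx^4$.
\end{proof}

Call a Laurent polynomial \emph{positive} if its coefficients are non-negative integers.

\begin{Lemma}\label{lem:positive}
For all $m,j\in\ZZ$ the Laurent polynomials $\phi^m(X_j)$ and $\phi^m(r)$ are positive, and so are their mutations with respect to each $(w_i,a_i)$. For $m\geq2$, the polynomial $\phi^m(X_j)$ is a sum of positive polynomials that include
\begin{equation}\label{eq:summands}
s^{-m}(\Lambda+z)^mX_j\qquad\text{and}\qquad s^{-m}r'^{\,2m-2}X_{j+4}.
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $g_{\pm1}=\alpha_\pm g_0$ and $g_{m-1}+g_{m+1}=(\alpha_++\alpha_-)g_m$. By the Cayley--Hamilton theorem, for $m\geq0$ we obtain $g_m$ and $g_{-m}$ by applying to $g_0$ the two diagonal entries of
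\[
\begin{pmatrix}\alpha_+&1\\ \alpha_+\alpha_--1&\alpha_-\end{pmatrix}^m .
\]
For $g_m=X_m$ we have $\alpha_+\alpha_--1=s/x^2$. So each $X_m$ is positive, and so is $T=(X_4+X_{-4})/x$. The function
\[
J=\frac{T+z+r'^2}{s}=\frac{s+\ts+2}{z}
\]
is fixed by $\rho$ and $\sigma$. By~\eqref{eq:phi}, both $g_m=\phi^m(X_j)$ and $g_m=\phi^m(r)$ therefore satisfy $g_{m-1}+g_{m+1}=Jg_m$. In the first case
\[
\alpha_+=\frac{\Lambda+z}{s},\qquad\alpha_-=\frac{\Lambda^{-1}+r'^2}{s},\qquad\alpha_+\alpha_--1=\frac{r'^2\Lambda+2(1+s)+z\Lambda^{-1}}{s^2}.
\]
In the second case $\alpha_\pm=\phi^{\pm1}(r)/r$ and $\alpha_+\alpha_--1=(J+T)/z$. Thus $\phi^m(X_j)$ is a sum of terms $r^ls^iX_{j'}$, and $\phi^m(r)$ is a sum of terms $r^ls^iT^e$. This proves positivity, and the summands~\eqref{eq:summands} come from $\alpha_+^m$ and $(\alpha_+\alpha_--1)\alpha_-^{m-2}$.

These terms stay positive under the first two mutations, which amount to shifting the sequence $X_j$. The identity $\phi^m=\rho\phi^{-m}\rho$ gives the same kind of expression with $r'$ in place of $r$, which deals with the fourth mutation. The identity $\phi^m=\sigma\phi^{1-m}\rho$ gives an expression by terms $r^l\ts^{\,i}Y_{j'}$ or $r^l\ts^{\,i}T^e$. Write both expressions in terms of $\Lambda$, $r$, $s$ and compare powers of $s$. We find that the terms with a negative power of $s$ can be replaced by terms with a non-negative power of $\ts$. Each of $s,\ts,T,X_j,Y_j$ stays positive under the third mutation, since its coefficient of $s^{-1}$ is zero or a positive multiple of $y^4+zx^4$.
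\end{proof}

\begin{Lemma}\label{lem:tropical}
There is a piecewise-linear bijection $\phi^*$ of $M_\RR$, restricting to a bijection of $M$, such that $p_u(\phi g)=p_{\phi^*u}(g)$ for all non-zero $g\in\cU$. Moreover $\phi$ and $\phi^{-1}$ preserve constant terms, the property of being normalised, and the property of having primitive vertices in~$N$.
\end{Lemma}

\begin{proof}
It suffices to treat $\sigma$; the proof for $\rho$ is the same. The images of $x,y,s,r$ are positive, and they are normalised because $T$ is normalised and, by~\eqref{eq:kronecker}, so is each $X_j$. For generic $u$ their initial monomials define an endomorphism $L_u$ of $\ZZ^4$ that preserves parity. Let $\sigma^*$ be the continuous map given by $u\mapsto u\circ L_u$. Since there is no cancellation in subtraction-free expressions, $\sigma^*$ is an involution. Hence $L_u$ is invertible over $\ZZ$, and for generic $u$ the initial term of $\sigma g$ along $u$ is the image under $L_u$ of the initial term of $g$ along $\sigma^*u$. This proves everything except the statement about constant terms.

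Take a compact torus far out in a generic direction $u$. On it $\sigma$ is homotopic, as a map to $(\CC^\times)^4$, to the monomial map given by $L_u$. The change-of-variables formula and Lemma~\ref{lem:auto} give $\coeff_1(\sigma g)=\pm\coeff_1(g)$, and taking $g=1$ fixes the sign.
\end{proof}

\subsection{A persistent vector}
Let $\nu=w_1+w_2+2w_3$. The functions $X_j,Y_j,s,\ts,I,r$ are homogeneous for $\nu$, of degrees $1,-1,2,-2,0,0$.

\begin{Prop}\label{prop:persistent}
The vector $\nu$ is persistent for $\cS$.
\end{Prop}

\begin{proof}
Let $G=\{g_\nu\mid 0\neq g\in\cU^+\}$, and let $\cS_0$ be the seed formed by the first three pairs of $\cS$. We first show that $\cE(G)=\cE(\cS_0)$. The factors $a_1,a_2,a_3$ are $\nu$-homogeneous, so $E_1,E_2,E_3\in\cE(G)$. Conversely, let $E=E(w,a)\in\cE(G)$. Then $x,y,s,\ts,I,Y_0,Y_1,r$ are regular along $E$, and so is $1/r=(r')_\nu$. Thus $r$ has order zero, and $x,y,s$ have non-negative integer orders. There are three cases.
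\begin{itemize}
\item If neither $x$ nor $y$ vanishes along $E$, then $s$ does. The initial form of $Y_0$ is $(y^4+zx^4)/(x^3s)$, so regularity of $Y_0$ gives $E=E_3$.
\item If exactly one of $x$ and $y$ vanishes, then regularity of $I$ gives $E=E_1$ or $E=E_2$.
\item If both vanish, then so does $s=q(x,y)$. By~\eqref{eq:Y} so does $I^3-2I$, and so does $1+zT+z^2=s\ts$. Hence $z$ has constant residue, and $a$ is a polynomial in $z$. But then $I^3-2I$ has order $-3p_w(I)\leq0$, a contradiction.
\end{itemize}

Mutation of $\cS_0$ at any index $k$ preserves the grading $\nu$ and replaces the $3\times3$ matrix $(b_{ij})$ by its negative. For $(d_1,d_2,d_3)=(1,1,2)$ we have $\sum_id_i(\pm b_{ik})_+=2d_k$, so Lemma~\ref{lem:seed} gives $\nu=w_1'+w_2'+2w_3'$. By induction this holds in every seed mutation-equivalent to $\cS_0$.

Now let $\psi$ be a composition of seed mutations from $\cS$ to $\cS'$, and let $\nu'$ be the image of $\nu$. We must show that $\nu'(v)\geq0$ whenever all the weights of $\cS'$ are non-negative on $v\in N$. By Lemma~\ref{lem:seed}, $g=\psi^{-1}(\bx^v)$ lies in $\cU^+$, and $\cU^+$ remains Laurent at each step of $\psi$. By~\eqref{eq:transport}, $\nu'(v)$ is the $\nu$-degree of $g_\nu$. Replace each factor occurring in $\psi$ by its initial form, as in~\eqref{eq:transport}. This gives a sequence of mutations under which $G$ remains Laurent and $g_\nu$ becomes a monomial. By Lemma~\ref{lem:seed} it is, up to trivial transformations, a sequence of seed mutations of $\cS_0$. The resulting monomial is regular along the three valuations of the final seed, so its $\nu$-degree is non-negative by the previous paragraph.
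\end{proof}

\subsection{Two Laurent polynomials}
Define
\[
A=\phi^{-1}(x)=\frac{X_{-4}+r'^2x}{s},\qquad Y=\phi(y)=\frac{X_5+zy}{s},\qquad B=\phi(y^2+yr)=Y^2+Y\phi(r).
\]
Both $A$ and $B$ lie in $\cU^+$. We will show that they are large enough to have no unexpected common mutations, and small enough to give a rigid polynomial.

We need coordinates on $M_\RR$. Given $w$, write $p=p_w$ and put
\[
\beta=p(I)\geq0,\qquad S=p(s),\qquad Z=p(z),\qquad Z'=p(r'^2)=2S_+-Z.
\]
There is a real number $\theta$ such that
\[
p(X_j)=|j\beta-\theta|-\beta+S/2\qquad\text{for all $j$.}
\]
Indeed, the numbers $n_j=p(X_j)-S/2$ satisfy $\beta=\max(|n_0-n_1|,-n_0-n_1)$, so we can choose $\theta$ to match $n_0$ and $n_1$. By~\eqref{eq:kronecker} we have $n_{j-1}+n_{j+1}=2(n_j)_+$, and the numbers $|j\beta-\theta|-\beta$ satisfy the same recurrence. It follows that
\begin{equation}\label{eq:poles}
\begin{aligned}
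p(A)&=\max\big(|4\beta+\theta|,\ |\theta|+Z'\big)-\beta-S/2,\\
p(Y)&=\max\big(|5\beta-\theta|,\ |\beta-\theta|+Z\big)-\beta-S/2,\\
p(\phi(r))&=\max(0,\ S,\ Z+4\beta,\ 2Z)-S-Z/2.
\end{aligned}
\end{equation}
If $w\in M$ then $p(x)$, $S$, $Z$, $p(A)$ are integers, and $\beta\equiv p(Y)\equiv Z/2$ modulo $\ZZ$.

\begin{Lemma}\label{lem:two}
For every non-zero $w\in M$ we have $p_w(A)+p_w(Y)\geq2$.
\end{Lemma}

\begin{proof}
Call the sum $\Delta$. By~\eqref{eq:poles},
\begin{equation}\label{eq:Delta}
\Delta\geq7\beta-S,\qquad\Delta\geq3\beta+\max(Z,Z')-S\geq3\beta,\qquad\Delta\geq|\theta|+|\beta-\theta|+|S|-2\beta.
\end{equation}
This settles the case $\beta\geq1$. If $\beta=1/2$ and $\Delta<2$, then $\Delta=3/2$. The first and third inequalities give $S=2$, and the second gives $Z=Z'=2$. This is impossible, because $Z$ is odd. If $\beta=0$ then $2|\theta|+|S|$ is an even integer, since $p(x)\in\ZZ$. If it is zero then $\Delta=|Z|$, which is even and non-zero.
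\end{proof}

\begin{Prop}\label{prop:common}
Over any field $K\supseteq\CC$ we have $\cE(A)\cap\cE(B)=\cE(\cS)$.
\end{Prop}

\begin{proof}
One inclusion holds because $A,B\in\cU^+$. For the other we use the formula
\[
x^4y^3X_5=(y^2+s)^4+3sx^2(y^2+s)^2+sx^4(2y^2+3s)+sx^6.
\]
The Newton polygon is a triangle with a primitive edge, so $X_5$ is irreducible. Up to monomials, its non-monomial initial forms are $X_5$, $(y^2+s)^4$, $(x^2+s)^3$ and $y^8+sx^6$. Exchanging $x$ and $y$ gives the corresponding statements for $X_{-4}$.

Let $E=E(w,a)\in\cE(A)\cap\cE(B)$. The binomial $y^2+yr$ is regular along the crepant valuation $\ord_E\circ\,\phi$, and its initial forms are squarefree. So $Y^2$ has a pole of order at most $1$ along $E$. Thus
\[
\mult_aA_w\geq p(A),\qquad\mult_aY_w\geq p(Y)-\tfrac12.
\]

\subsubsection*{Case 1: $a$ involves $r$}
Up to monomials, $A_w$ and $Y_w$ have degree at most one in $z$, so both multiplicities are at most $1$. By Lemma~\ref{lem:two} both equal $1$, and $\Delta\leq5/2$. Hence both $A_w$ and $Y_w$ involve two powers of $z$, and eliminating $z$ gives
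\[
(X_{-4}X_5)_w=\big((1+s)^2xy\big)_w.
\]
The left-hand side is $\nu$-homogeneous of degree $2$. So $S<0$ and both sides equal $xy$. Now~\eqref{eq:Delta} gives $\beta=0$, and $\theta\neq0$ because $(X_5)_w$ is a monomial. As $2|\theta|+|S|$ is even and at most $\Delta$, we get $S=-1$ and $|\theta|=1/2$. Also $Z=0$, since both terms of $Y$ contribute to $Y_w$. Therefore $w=w_3$ and $E=E_3$.

\medskip
In the remaining cases $a$ does not involve $r$, so a polynomial is regular along $E$ only if its part of each degree in $r$ is. The part of $B$ of even degree in $r$ is $Y^2$. Hence each of
\[
X_{-4}/s,\qquad X_5/s,\qquad r'^2x/s,\qquad zy/s
\]
is regular along $E$.

\subsubsection*{Case 2: $a=1+s$}
Here $S=0$. The first two functions give $\beta=\theta=0$, and the last two give $-2\leq Z\leq0$. So $Z=-2$ and $E=E_4$.

\subsubsection*{Case 3: any other $a$}
The last two functions give
\begin{equation}\label{eq:case3}
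|\theta|+Z'\leq\beta+S/2,\qquad|\beta-\theta|+Z\leq\beta+S/2.
\end{equation}
If $\beta=0$ these force $w=0$, so $\beta\geq1/2$. Adding them gives $|S|\leq\beta$. The pole order of $X_{-4}X_5/s^2$ along $w$ is then at least $7\beta-S\geq3$, so $a^3$ divides $(X_{-4}X_5)_w$. By the list of initial forms, either $a=a_1$ and $\theta=0$, or $a=a_2$ and $\theta=\beta$. In both cases one of $X_5/s$ and $X_{-4}/s$ has pole order $4\beta-S/2$ along $w$. This is at most $4$, so $\beta\in\{1/2,1\}$.

If $\theta=0$ then $p(x)=S/2-\beta$ is an integer, so $\beta=1$ and $S=0$. By~\eqref{eq:case3} the even integer $Z$ is zero, and $E=E_1$. If $\theta=\beta$ then $p(x)=S/2$ is an integer, so $S=0$. By~\eqref{eq:case3} we have $0\leq Z\leq\beta$. Since $Z\equiv2\beta$ modulo $2$, we get $\beta=1$ and $Z=0$, so $E=E_2$.
\end{proof}

In particular $\cD(\cS)$ is the set of crepant valuations along which all of $\cU^+$ is regular. Lemma~\ref{lem:auto} now gives:

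\begin{Cor}\label{cor:common}
The automorphism $\phi$ preserves $\cD(\cS)$, and $\cE(\phi^kA)\cap\cE(\phi^kB)=\cE(\cS)$ for all $k\in\ZZ$.
\end{Cor}

\begin{Prop}\label{prop:small}
Let $g\in\cU^+$ be supported on the convex hull of the origin, $\Newt(A)$ and $\frac12\Newt(B)$. Then $g$ is a linear combination of $1$ and $A$.
\end{Prop}

\begin{proof}
The hypothesis says that, for all $w\in M_\RR$,
\[
p_w(g)\leq h(w):=\max\Big(0,\ p_w(A),\ p_w(Y),\ \tfrac12\big(p_w(Y)+p_w(\phi(r))\big)\Big).
\]
Let $\eta=-w_1-w_2$, so that $p_\eta$ is the total degree in $x$ and $y$. Put $\lambda=y/x$. Then $p_\eta(\phi(r))=0$, and
\[
A_\eta=x\,\frac{\lambda^{-4}+(1+s)^2r^{-2}}{s},\qquad Y_\eta=x\,\frac{\lambda^5+\lambda r^2}{s}.
\]
So $g$ has degree at most $1$ in $x$ and $y$. Write its part of degree $1$ as $xH(\lambda,r,s)$. Then $H$ is supported on the pyramid with apex $(0,-2,1)$ whose base, at $s$-exponent $-1$, is the parallelogram
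\[
[(4,0),(0,2)]+[(-4,-2),(1,0)].
\]
The coefficient of $s^{-1}$ in $H$ is divisible by $\lambda^4+r^2$, and the quotient is supported on the second segment. That segment is primitive, and its endpoint $(1,0)$ would give odd terms of $g$. After subtracting a multiple of $A$ from $g$, we may therefore assume that $H$ has no terms on the base.

The slice of the pyramid at $s$-exponent $0$ has vertices $(-2,-1)$, $(0,-2)$, $(5/2,-1)$, $(1/2,0)$. So $H=r^{-1}H_1+r^{-2}H_2$, where $H_i$ is a polynomial in $s$ of degree less than $i$. But $H_i$ is divisible by $(1+s)^i$. Hence $H=0$, and $g$ has no pole along $\eta$.

Regard $g$ as a function on the conic $x^2+y^2+s=Ixy$ over the field $\CC(I,s,r)$. It is regular on the affine conic because $g\in\cU_1\cap\cU_2$. It is also regular at the unique place at infinity, which is the valuation defined by $\eta$. So $g\in\CC(I,s,r)$. As $(I,s,r)$ maps the torus onto $\CC\times(\CC^\times)^2$, we have $g\in\CC[I,s^{\pm1},r^{\pm1}]$.

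Let $I^is^jr^l$ be a term of $g$, so that $i\geq0$ and $i+l$ is even. The functions $I_w,s,r$ are algebraically independent, so $i\beta+jS+lZ/2\leq h(w)$ for every $w$. We evaluate~\eqref{eq:poles} at four points:
\[
\begin{array}{c|ccc|c}
(\beta,\theta,S,Z)&p(A)&p(Y)&p(\phi(r))&\text{inequality}\\ \hline
(0,0,-2,0)&1&1&2&-2j\leq3/2\\
(0,0,0,-2)&2&0&1&-l\leq2\\
(0,0,2,2)&1&1&1&2j+l\leq1\\
(1,1/2,4,4)&3/2&3/2&2&i+4j+2l\leq7/4
\end{array}
\]
Thus $j\geq0$ and $l\geq-2$. If $l=-2$ then $j\leq1$, and if $l=-1$ then $j=0$. For $l<0$ the coefficient of $r^l$ is divisible by $(1+s)^{-l}$, and this remains true in $\CC[I,s^{\pm1}]$ because $I$ is not constant on $\{s=-1\}$. So there are no terms with $l<0$. The last inequality and parity now give $i=j=l=0$.
\end{proof}

\section{Rigid Laurent Polynomials in Dimension at Least 5}

Fix $n\geq5$, and let $t_1,\ldots,t_{n-4}$ be new variables. We work on the lattice $N\oplus\ZZ^{n-4}$. Extend the weights $w_i$ by zero, and let $\phi$ fix each $t_i$. For $k\in\ZZ$ put $A_k=\phi^kA$ and $B_k=\phi^kB$, and define
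\begin{equation}\label{eq:f}
f_k=\sum_{i=1}^{n-4}\Big(t_i+\frac1{t_i}\Big)+A_k+t_1B_k
=\sum_{i=1}^{n-4}\Big(t_i+\frac1{t_i}\Big)+\phi^{k-1}(x)+t_1\,\phi^{k+1}(y^2+yr).
\end{equation}

\subsection{Rigidity}

\begin{Prop}\label{prop:rigid}
For $k\geq1$ the polynomials $f_k$ are admissible and satisfy parts~\eqref{it:rigid} and~\eqref{it:period} of Theorem~\ref{thm:main}, the four pairs being those of $\cS$.
\end{Prop}

\begin{proof}
By Lemmas~\ref{lem:auto} and~\ref{lem:positive}, $f_k$ is positive, it is mutable with respect to the four pairs, and its four mutations are positive. Apply Lemma~\ref{lem:tropical} to $x$ and to $1+y^2+yr$. This shows that $f_k$ is normalised, with zero constant term and primitive vertices. The same lemma, applied to the powers of $f_0$, shows that $\pi_{f_k}=\pi_{f_0}$. By Lemmas~\ref{lem:tropical} and~\ref{lem:two}, one of $A_k$ and $B_k$ has positive pole order along each non-zero $w\in M$. So the origin is interior to $\Newt(f_k)$.

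The polynomial $\phi^{k+1}(y)$ contains the summands~\eqref{eq:summands}. Hence differences of its exponents include $v_1$ and $v_2$ (from $X_5$), $v_3$ (from $X_5+zy$), and $v_4$ (from $r'$). By positivity the same is true of $B_k$. The $v_i$ generate the lattice of monomials in $x^2,y^2,s,r^2$. Modulo this lattice, $A_k$ contains a monomial congruent to $x$, and $B_k$ contains one congruent to $yr$. So the exponents of $f_k$ generate $N\oplus\ZZ^{n-4}$, and $f_k$ is admissible.

Let $g$ be a polynomial as in part~\eqref{it:rigid}. Expand it in the variables $t_i$. Only the monomials $1$ and $t_i^{\pm1}$ occur, and their coefficients lie in $\cU^+$. The coefficient of each $t_i^{\pm1}$ other than $t_1$ is $1$, by normalisation. The coefficient of $t_1$ is normalised and has the same Newton polytope as $1+B_k$. Its image under $\phi^{-k-1}$ is thus normalised and has the same Newton polytope as $1+y^2+yr$. That triangle contains no points of $N$ except its vertices, so the coefficient is $1+B_k$.

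The remaining coefficient is supported on the convex hull of the origin, $\Newt(A_k)$ and $\frac12\Newt(B_k)$. By Lemma~\ref{lem:tropical} and Proposition~\ref{prop:small} it equals $c+c'A_k$. Here $c=0$, because $g$ and $A_k$ have zero constant term. In the second row of the table above $p(A)>p(B)>0$, so some vertex of $\Newt(A_k)$ is a vertex of $\Newt(f_k)$. Hence $c'=1$ and $g=f_k$.
\end{proof}

\subsection{Inequivalence}
The polynomial $f_k$ has other mutations besides those of $\cS$. We do not need to list them. It is enough to know that their number does not change when the coefficients vary.

\begin{Lemma}\label{lem:count}
Let $K\supseteq\CC$, let $c_0,c_0',c_1,\ldots,c_{n-4}\in K^\times$, and let
\[
F=\sum_ic_i(t_i+t_i^{-1})+c_0A_k+c_0't_1B_k.
\]
Then $d(F)=d(f_k)$.
\end{Lemma}

\begin{proof}
By Corollary~\ref{cor:common}, $\phi$ preserves the set formed by the prime divisors of the $n$-dimensional torus and the four valuations $E_i$. So $d(F)$ does not depend on $k$, and we may take $k=-1$. Then $B_k=y^2+yr$. We count the valuations $E((w,u),a)$ along which $F$ is regular, where $w\in M$ and $u\in\ZZ^{n-4}$.

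Suppose first that $a$ involves none of the $t_i$. Let $E$ be the valuation $E(w,a)$ of $K(N)$ if $w\neq0$, and the divisor $\{a=0\}$ if $w=0$. Then $F$ is regular if and only if
\[
u_i=0\ \ (i\geq2),\qquad u_1\leq0,\qquad\ord_EA_k\geq0,\qquad\ord_E(c_1+c_0'B_k)\geq-u_1.
\]
By Corollary~\ref{cor:common} this forces $E\in\cD(\cS)$. There are four solutions with $u_1=0$, namely the $E_i$. There is one with $u_1<0$, namely $w=0$, $u_1=-1$, $a=c_1+c_0'B_k$.

Suppose now that $a$ involves the $t_i$. Then the initial form $F_{(w,u)}$ contains at least two different monomials in the $t_i$. We claim that any such initial form has exactly one irreducible factor involving the $t_i$, and that this factor is simple. Given the claim, these valuations correspond to the vectors $(w,u)$ that have an initial form of this kind and pole order $1$. Their number depends only on the support of $F$, and the lemma follows.

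The claim is clear if the initial form contains some $t_i^{\pm1}$ with $i\geq2$, or if it contains only two consecutive powers of $t_1$. Otherwise it is $c_1t_1^{-1}+A'+t_1B'$, where $A'$ is a possibly empty sum of terms of $c_0A_k$, and $B'$ is a non-empty sum of terms of $c_0'(y^2+yr)$. This is irreducible unless $A'^2-4c_1B'$ is a square in $K[N]$. At $(\beta,\theta,S,Z)=(0,0,0,2)$ the pole orders of $A$, $Y^2$, $Y\phi(r)$ are $0,4,5$. By Lemma~\ref{lem:tropical} there is therefore a generic vector along which $y^2$ and $yr$ both have larger pole order than $A_k^2$. So $A'^2-4c_1B'$ has a vertex at the exponent of $y^2$ or of $yr$. Neither lies in $2N$, and the claim follows.
\end{proof}

\begin{Lemma}\label{lem:W}
Let $c$ be an indeterminate and let $W_k=A_k+cB_k\in\CC(c)[N]$. Then $\cE(W_k)=\cE(\cS)$, and $k-2\leq\kappa(W_k,\cS)<\infty$ for $k\geq3$.
\end{Lemma}

\begin{proof}
Let $E(w,a)\in\cE(W_k)$, with $a$ irreducible in $\CC[c][N]$. Suppose that $a$ involves $c$. The initial form of $W_k$ has degree at most one in $c$, so $a$ is a simple factor of it and $p_w(A_k)=p_w(B_k)=1$. Then $p_w(A_k)+p_w(\phi^kY)\leq3/2$, contradicting Lemmas~\ref{lem:tropical} and~\ref{lem:two}. So $a$ does not involve $c$, and $A_k$ and $B_k$ are both regular along $E(w,a)$. Corollary~\ref{cor:common} gives the first statement.

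Finiteness of $\kappa$ is Proposition~\ref{prop:persistent}. For the lower bound put $m=k-1$, and let $w$ be persistent. Then $w$ lies in the cone spanned by $w_1,\ldots,w_4$, so $S$, $Z$ and $p(x)$ are non-positive. In particular $|\theta|\leq\beta+|S|/2$. By~\eqref{eq:summands},
\[
p_w(A_k)\geq p_w(X_{4m}/s^m)\geq(4m-2)\beta+(m-1)|S|.
\]
This is at least $m-1$ unless $\beta=S=0$. In that case $w$ is a positive multiple of $w_4$, and the second summand in~\eqref{eq:summands} gives $p_w(A_k)\geq2(m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:rigid} only part~\eqref{it:classes} remains. Fix $l$, and suppose that $f_k$ is mutation-equivalent to $f_l$. Introduce indeterminates $c,\varepsilon_1,\ldots,\varepsilon_{n-4}$, and define
\[
F_1=t_1+t_1^{-1}+\varepsilon_1(A_k+c\,t_1B_k),\qquad F_i=t_i+t_i^{-1}+\varepsilon_iF_{i-1}\quad(2\leq i\leq n-4).
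\]
Setting all the indeterminates equal to $1$ turns $F_{n-4}$ into $f_k$. By Lemmas~\ref{lem:count} and~\ref{lem:lift}, $F_{n-4}$ is mutation-equivalent over $\CC(c,\varepsilon_1,\ldots,\varepsilon_{n-4})$ to a polynomial with Newton polytope $\Newt(f_l)$.

Apply Lemma~\ref{lem:reduce} to the variables $t_{n-4},\ldots,t_1$ in turn. We find that $W_k$ is mutation-equivalent over $\CC(c)$ to some polynomial $W'$. The polytope $\Newt(W')$ is obtained from $\Newt(f_l)$ by $n-4$ steps, each of which projects along a lattice point of the current polytope and passes to a lattice subpolytope. So $\Newt(W')$ belongs to a finite set that depends only on $l$.

By Lemmas~\ref{lem:W} and~\ref{lem:seed}, there is a seed $\cS'$ with $\cE(W')=\cE(\cS')$ and $\kappa(W',\cS')=\kappa(W_k,\cS)$. The origin is interior to $\Newt(W')$, and this polytope contains a translate of the segment from $0$ to $p_{w_i'}(W')\,v_i'$ for each $i$. This leaves finitely many possibilities for the vectors $w_i'$ and $v_i'$. Hence $\kappa(W_k,\cS)$ belongs to a finite set that depends only on $l$. By Lemma~\ref{lem:W}, $k$ is bounded in terms of $l$.
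\end{proof}

\section{Remarks on Lower Dimension}

Question~\ref{qu:finite} has a positive answer for $n=2$ by~\cite{CKPT}, and a negative answer for $n\geq5$ by Theorem~\ref{thm:main}. We do not settle the cases $n=3$ and $n=4$. Our construction needs four variables for the seed $\cS$. It needs a fifth to place $B$ at height one, so that only $\frac12\Newt(B)$ enters Proposition~\ref{prop:small} while all of $B$ enters Lemma~\ref{lem:W}.

The polynomials~\eqref{eq:f} are related to one another by powers of $\phi$, a birational map of the torus that preserves $\Omega$ up to sign. They therefore give no evidence against a version of~\cite[Conjecture~5.1]{CKPT} in which mutation equivalence is replaced by equivalence under all such maps. They do show that, for $n\geq5$, any such correspondence must identify infinitely many mutation classes with a single deformation class.

\end{document}
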